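\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cstu}{\mathrm{C}^*_u}
\newcommand{\cstql}{\mathrm{C}^*_{ql}}
\newcommand{\cstar}{$\mathrm{C}^*$}
\newcommand{\CP}{\mathrm{CP}}
\newcommand{\AP}{\mathrm{AP}}
\newcommand{\APs}{\mathrm{AP}_{\mathrm{strip}}}
\newcommand{\QL}{\mathrm{QL}}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{theoremi}{Theorem}
\renewcommand{\thetheoremi}{\Alph{theoremi}}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{AIusage}{AI usage statement}

\begin{document}

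\title[Diagonal flows and coarse geometry: short proofs]{Diagonal flows and coarse geometry: short proofs of Braga's theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Braga described the quasi-local algebra and the uniform Roe algebra of a uniformly locally finite metric space by continuity and analyticity under diagonal flows. He also proved that, for expanders, analyticity on a strip defines an algebra strictly between the two. We give short, self-contained proofs of these results, and of all five main theorems of his paper. Two elementary lemmas do most of the work. The first detects the decay of an operator's quasi-locality modulus with a single Lipschitz function. The second bounds the distance from a projection $p$ to a rapidly decaying operator $b$ by computing $\Tr(pb)$ column by column.
\end{abstract}

\maketitle

\section{Introduction}

Roe's work on index theory \cite{Roe} attaches two \cstar-algebras to a metric space $(X,d)$. Write $a_{xy}=\langle a\delta_y,\delta_x\rangle$ for the entries of $a\in\cB(\ell_2(X))$, write $\chi_A$ for the projection onto $\ell_2(A)$, and call
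\[
\eps_a(r)=\sup\{\|\chi_Aa\chi_B\|\mid A,B\subseteq X,\ d(A,B)\geq r\}
\]
the \emph{quasi-locality modulus} of $a$. The operators with $\eps_a(r)\to0$ make up the \emph{quasi-local algebra} $\cstql(X)$. An operator has \emph{finite propagation} if $d$ is bounded on $\{(x,y)\mid a_{xy}\neq0\}$, and the closure of the set of such operators is the \emph{uniform Roe algebra} $\cstu(X)\subseteq\cstql(X)$.

Suppose that $X$ is \emph{uniformly locally finite} (\emph{u.l.f.}), meaning that its closed balls satisfy $\sup_x|B(x,r)|<\infty$ for each $r$. \v Spakula and Zhang \cite{SZ} proved that the two algebras agree under property A. Ozawa \cite{Ozawa} separated them for expanders, by showing that $\prod_n\mathrm M_n$ embeds into the larger algebra and not into the smaller. Fu, Li and Zhang \cite{FLZ} have since shown that equality characterizes property A.

Braga \cite{Braga} found dynamical descriptions of both algebras (Theorem~\ref{thmB} below) and a dynamically defined algebra strictly between them (Theorem~\ref{thmC}). Our purpose is to prove these results more simply. We include his three companion theorems and keep his lettering. All five statements are due to Braga, and we know of no earlier proofs other than his.

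\subsection{Regularity under diagonal flows}
A function $h\colon X\to\R$ gives a pseudo-metric $d_h(x,y)=|h(x)-h(y)|$ and automorphisms
\[
\sigma_{h,t}(a)=e^{ith}ae^{-ith},\qquad t\in\R,
\]
of $\cB(\ell_2(X))$. If $\cA$ is an invariant \cstar-subalgebra, $\cA^{\sigma_h}$ denotes the set of $a\in\cA$ whose orbit $t\mapsto\sigma_{h,t}(a)$ is norm continuous.

\begin{theoremi}\label{thmA}
For every set $X$, every $h\colon X\to\R$ and every $\sigma_h$-invariant \cstar-subalgebra $\cA\subseteq\cB(\ell_2(X))$,
\[
\cA^{\sigma_h}=\overline{\{a\in\cA\mid a\text{ has finite $d_h$-propagation}\}}.
\]
In particular, $\cB(\ell_2(X))^{\sigma_h}=\cstu(X,d_h)$.
\end{theoremi}

We call $a$ \emph{analytic} for $\sigma_h$ if its orbit extends to an entire $\cB(\ell_2(X))$-valued function. We call it \emph{analytic on a strip} (of width $\delta>0$) if the orbit extends to a norm continuous function on $\{|\mathrm{Im}\,z|\leq\delta\}$ that is holomorphic in the interior. A function $h$ on a metric space $X$ is \emph{coarse} if
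\[
\omega_h(r)=\sup\{|h(x)-h(y)|\mid d(x,y)\leq r\}
\]
is finite for all $r$. Letting $h$ run through the coarse functions, one defines:
\begin{itemize}
\item $\CP(X)$, the set of operators with continuous orbit for every $\sigma_h$;
\item $\AP(X)$, the closure of the set of operators analytic for every $\sigma_h$;
\item $\APs(X)$, the closure of the set of operators analytic on a strip for every $\sigma_h$, where the width may depend on $h$.
\end{itemize}

\begin{theoremi}\label{thmB}
Every u.l.f.\ metric space $X$ satisfies
\[
\cstql(X)=\CP(X)\quad\text{and}\quad\cstu(X)=\AP(X).
\]
\end{theoremi}

\begin{theoremi}\label{thmC}
Every coarse disjoint union $X$ of expander graphs satisfies
\[
\cstu(X)\subsetneq\APs(X)\subsetneq\cstql(X).
\]
\end{theoremi}

\subsection{Rates of decay}
For $\alpha>0$, let $\QL_\alpha(X)$ be the closure of the set of operators with $\eps_a(r)=O(r^{-\alpha})$. Let $\QL_{\exp}(X)$ be the closure of the set of operators with $\eps_a(r)=O(e^{-cr})$ for some $c>0$. Theorem~\ref{thmC} is a consequence of the next two results.

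\begin{theoremi}\label{thmD}
If $X$ is a coarse disjoint union of expander graphs, then $\QL_{\exp}(X)$ contains a copy of $\prod_n\mathrm M_n$ and, whenever $0<\alpha<\beta$,
\[
\cstu(X)\subsetneq\QL_{\exp}(X)\subsetneq\QL_\beta(X)\subsetneq\QL_\alpha(X)\subsetneq\cstql(X).
\]
\end{theoremi}

\begin{theoremi}\label{thmE}
The inclusion $\APs(X)\subseteq\QL_{\exp}(X)$ holds for every u.l.f.\ metric space $X$. It is an equality when $X$ is also a coarse disjoint union of finite connected graphs.
\end{theoremi}

\subsection{Comparison with the original proofs}
There are three main simplifications.

\emph{From regularity to decay.} In \cite{Braga}, continuous, entire and strip-analytic orbits are treated by three separate arguments. The second uses Ramsey's theorem, and the third uses Baire's theorem and a gluing construction. Here all three cases follow from Lemma~\ref{lem:detect}. Its bump functions resemble those in \cite[Sections 5 and 6]{Braga}. The difference is that we take their supremum and let their heights double, so their supports need not be separated.

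\emph{Strictness.} In \cite{Braga}, the first strict inclusion of Theorem~\ref{thmD} rests on Ozawa's non-embedding theorem. The others rest on estimates for traces of powers whose exponents grow with the size of the graph. Here they all follow from Lemma~\ref{lem:trace}, which involves no powers, applied to one family of projections.

\emph{From decay to regularity.} We round $h$ to a step function and write the orbit as a Fourier series. This replaces the de la Vall\'ee Poussin kernel, the randomized partition of unity, the Phragm\'en--Lindel\"of theorem and the iterated commutator estimates of \cite{Braga}. Rounding is a known device: see the proof of \cite[Theorem 2.8]{ST}, as well as \cite[Lemma 6]{Ozawa} and \cite[Section 8]{Braga}.

Several ingredients are kept. These are the route to Theorem~\ref{thmC} through decay rates, the idea of testing decay with a trace, and the Fej\'er means in Theorem~\ref{thmA} (for which see also \cite{EM}). Random subspaces were brought to this subject by Ozawa \cite{Ozawa}. Li, Zhang and Zhu \cite{LZZ} used them in large dimensions, and the dimensions that give polynomial decay are those of \cite{Braga}. We prove everything we need from these sources, and assume only textbook facts.

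\section{Preliminaries}

\subsection{Diagonals}
Let $G$ be $\Z$ or $\Z/m\Z$, let $g\colon X\to G$, and put $P_j=\chi_{g^{-1}(j)}$. For $k\in G$, the \emph{$k$-th diagonal} of $a\in\cB(\ell_2(X))$ with respect to $g$ is the strongly convergent sum
\[
D_k(a)=\sum_{j\in G}P_{j+k}aP_j.
\]
It keeps the entries $a_{xy}$ with $g(x)-g(y)=k$ and deletes the others. The summands have orthogonal domains and orthogonal ranges, so
\begin{equation}\label{eq:diag}
\|D_k(a)\|=\sup_j\|P_{j+k}aP_j\|\leq\|a\|.
\end{equation}

\subsection{Expanders}
A metric space $X=\bigsqcup_nX_n$ is a \emph{coarse disjoint union} of finite connected graphs $X_n$ if it induces the path metric on each $X_n$ and $d(X_n,X_m)\to\infty$ as $n+m\to\infty$ with $n\neq m$. The $X_n$ are \emph{expander graphs} if $|X_n|\to\infty$, their degrees have a common bound $\Delta$, and there is $\gamma>0$ such that every $A\subseteq X_n$ with $|A|\leq|X_n|/2$ has at least $\gamma|A|$ neighbors in $X_n\setminus A$.

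For such a space there is $c>0$ such that, for all $n$,
\begin{align}
\min\{|A|,|B|\}&\leq e^{-c\,d(A,B)}|X_n|&&\text{for nonempty }A,B\subseteq X_n,\label{eq:far}\\
|B(x,c\log|X_n|)\cap X_n|&\leq|X_n|^{1/2}&&\text{for }x\in X_n.\label{eq:ball}
\end{align}
To see \eqref{eq:far}, we may assume $j=\lceil d(A,B)/2\rceil\geq1$. The $(j-1)$-neighborhoods of $A$ and $B$ in $X_n$ are disjoint, so one of them, say that of $A$, has at most $|X_n|/2$ points. Expanding $j$ times gives $(1+\gamma)^j|A|\leq|X_n|$. Thus \eqref{eq:far} holds if $2c\leq\log(1+\gamma)$. A ball of radius $R$ in $X_n$ has at most $(\Delta+1)^R$ points, so \eqref{eq:ball} holds if $2c\log(\Delta+1)\leq1$.

\section{Continuous orbits of a single diagonal flow}

This section proves Theorem~\ref{thmA}. Its one lemma provides every analytic extension used in the paper.

\begin{lemma}\label{lem:series}
Let $X$ be a set, $h\colon X\to\R$ and $a\in\cB(\ell_2(X))$. Take diagonals with respect to $g=\lfloor h\rfloor$.
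\begin{enumerate}
\item If $\delta>0$ and $\sum_ke^{\delta|k|}\|D_k(a)\|<\infty$, then $a$ is analytic on a strip of width $\delta$ for $\sigma_h$.
\item If $a$ has finite $d_h$-propagation, then $a$ is analytic for $\sigma_h$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $f=h-g$ is bounded, so $z\mapsto e^{izf}\in\cB(\ell_2(X))$ is entire. Set
\[
F(z)=e^{izf}\Big(\sum_{k\in\Z}e^{izk}D_k(a)\Big)e^{-izf}.
\]
In case (1) the series converges uniformly on $\{|\mathrm{Im}\,z|\leq\delta\}$, and in case (2) it is a finite sum. Since $F(z)_{xy}=e^{iz(h(x)-h(y))}a_{xy}$, the function $F$ extends the orbit of $a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
The set $\cA^{\sigma_h}$ is closed because each $\sigma_{h,t}$ is isometric. So Lemma~\ref{lem:series}(2) gives the inclusion ``$\supseteq$''.

For the converse, recall that the Fej\'er kernel $K(t)=(1-\cos t)/(\pi t^2)\geq0$ satisfies $\int_\R K(t)e^{it\theta}\,dt=\max\{1-|\theta|,0\}$ for $\theta\in\R$ (see \cite[Chapter VI]{Katznelson}). Given $a\in\cA^{\sigma_h}$ and $s>0$, the Bochner integral
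\[
a_s=\int_\R K(t)\,\sigma_{h,t/s}(a)\,dt
\]
lies in $\cA$. Its entries are $\max\{1-d_h(x,y)/s,0\}\,a_{xy}$, so it has finite $d_h$-propagation. By dominated convergence, $\|a_s-a\|\to0$ as $s\to\infty$.
\end{proof}

\section{The quasi-local algebra through continuous orbits}

We now show that one Lipschitz function detects the quasi-locality modulus along a subsequence of any given sequence of scales. The first half of Theorem~\ref{thmB} then follows. For $h\colon X\to\R$ and $r>0$, put
\[
\eps_{a,h}(r)=\sup_{s\in\R}\|\chi_{\{h\geq s+r\}}\,a\,\chi_{\{h\leq s\}}\|.
\]

\begin{lemma}\label{lem:detect}
Let $X$ be a metric space, $a\in\cB(\ell_2(X))$ and $0<r_n\to\infty$. There is a $1$-Lipschitz function $h\colon X\to\R$ such that
\[
\eps_a(8r_n)\leq2\,\eps_{a,h}(r_n)\quad\text{for infinitely many }n.
\]
\end{lemma}

\begin{proof}
If $\eps_a$ is eventually zero, take $h=0$. Otherwise choose nonempty finite sets $A_n,B_n$ with $d(A_n,B_n)\geq8r_n$ and $\eps_a(8r_n)\leq2\|\chi_{A_n}a\chi_{B_n}\|$. It suffices to find a $1$-Lipschitz $h$ with
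\begin{equation}\label{eq:gap}
\min_{A_n}h-\max_{B_n}h\geq r_n\quad\text{for infinitely many }n.
\end{equation}

Fix $o\in X$. For each $n$, one of $A_n,B_n$ is at distance at least $4r_n$ from $o$. Exchanging the two sequences of sets in \eqref{eq:gap} amounts to replacing $h$ by $-h$. So, after passing to a subsequence, we may assume that for all $n$
\[
d(o,A_n)\geq4r_n,\qquad r_{n+1}\geq2r_n,\qquad B_n\subseteq B(o,r_{n+1}).
\]
Let
\[
h=\sup_mh_m,\qquad\text{where}\quad h_m(x)=\max\{2r_m-d(x,A_m),0\}.
\]
Each $h_m$ is $1$-Lipschitz and vanishes on $B(o,r_m)\cup B_m$. In particular all of them vanish at $o$, so $h$ is finite and $1$-Lipschitz. On $A_n$ we have $h\geq2r_n$. On $B_n$ we have $h_m=0$ for $m\geq n$ and $h_m\leq2r_m\leq r_n$ for $m<n$. This gives \eqref{eq:gap}.
\end{proof}

\begin{proposition}\label{prop:CP}
For every metric space $X$, we have $\cstql(X)=\CP(X)$.
\end{proposition}

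\begin{proof}
Let $a\in\CP(X)$ and take $h$ from Lemma~\ref{lem:detect} with $r_n=n$. By Theorem~\ref{thmA}, $a$ is a limit of operators of finite $d_h$-propagation, so $\eps_{a,h}(r)\to0$. Hence the nonincreasing function $\eps_a$ tends to $0$.

Conversely, let $a\in\cstql(X)$ be a contraction and let $h$ be coarse. Given an integer $m\geq3$, choose $r$ with $\eps_a(r)\leq m^{-2}$. Suppose that $m|t|\,\omega_h(r)\leq2\pi$, and take diagonals with respect to
\[
g=\lfloor mth/(2\pi)\rfloor\bmod m.
\]
If $d(x,y)\leq r$, then $g(x)-g(y)\in\{0,\pm1\}$. So \eqref{eq:diag} gives $\|D_k(a)\|\leq m^{-2}$ for $k\notin\{0,\pm1\}$. The unitary $v=e^{2\pi ig/m}$ therefore satisfies
\[
\|vav^*-a\|=\Big\|\sum_{k\in\Z/m\Z}(e^{2\pi ik/m}-1)D_k(a)\Big\|\leq\frac{4\pi}m+\frac2m.
\]
Since $\|v-e^{ith}\|\leq2\pi/m$, we get $\|\sigma_{h,t}(a)-a\|\leq(8\pi+2)/m$. The orbit of $a$ is thus continuous at $0$, and hence everywhere.
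\end{proof}

\section{The uniform Roe algebra through analytic orbits}

Here Lemma~\ref{lem:detect} turns analyticity into exponential decay, and the Schur test then completes Theorem~\ref{thmB}. Estimate \eqref{eq:weight} below is the usual conjugation by exponential weights, as in \cite{CT} and \cite[Section 8]{Braga}.

\begin{proposition}\label{prop:decay}
Let $X$ be a metric space and $a\in\cB(\ell_2(X))$.
\begin{enumerate}
\item If $a$ is analytic on a strip for $\sigma_h$ whenever $h$ is $1$-Lipschitz, then $\eps_a(r)=O(e^{-cr})$ for some $c>0$.
\item If $a$ is analytic for $\sigma_h$ whenever $h$ is $1$-Lipschitz, then $\eps_a(r)=O(e^{-cr})$ for every $c>0$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $L=\limsup_{r\to\infty}\eps_a(8r)^{1/r}$. We must show that $L<1$ in (1) and that $L=0$ in (2). Choose $r_n\to\infty$ with $\eps_a(8r_n)^{1/r_n}\to L$, and take $h$ from Lemma~\ref{lem:detect}.

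Let $F$ be an analytic extension of the $\sigma_h$-orbit of $a$ to a strip of width $\delta$. The identity theorem, applied to each entry, gives $F(-i\delta)_{xy}=e^{\delta(h(x)-h(y))}a_{xy}$. For $A=\{h\geq s+r\}$ and $B=\{h\leq s\}$, it follows that
\[
\chi_Aa\chi_B=(\chi_Ae^{-\delta h})\,F(-i\delta)\,(e^{\delta h}\chi_B).
\]
The outer factors have norms at most $e^{-\delta(s+r)}$ and $e^{\delta s}$, so
\begin{equation}\label{eq:weight}
\eps_{a,h}(r)\leq\|F(-i\delta)\|\,e^{-\delta r}.
\end{equation}
By the choice of $h$, this yields $L\leq e^{-\delta}$. This holds for some $\delta>0$ in (1), and for all $\delta>0$ in (2).
\end{proof}

As in \cite{Braga}, we reduce to spaces of at most exponential growth. That paper uses \cite[Proposition 5.1]{DGLY} for this step. The standard greedy edge coloring (compare \cite[Lemma 2]{Ozawa}) gives what is needed directly.

\begin{lemma}\label{lem:growth}
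Every u.l.f.\ metric space $(X,d)$ has an integer-valued metric $\rho$ which is bounded on the same subsets of $X\times X$ as $d$, and whose balls of radius $m\in\N$ have at most $2^m$ points.
\end{lemma}

\begin{proof}
For each $n\geq1$, the pairs with $n-1<d(x,y)\leq n$ form a graph of bounded degree on the countable set $X$. Color its edges greedily with finitely many positive integers, so that edges sharing a vertex get different colors. Use disjoint sets of colors for different $n$. Every pair of distinct points now has a color. Let $\rho(x,y)$ be the least sum of colors along a path from $x$ to $y$.

Only finitely many colors occur on $\{d\leq n\}$, so $\rho$ is bounded there. If $\rho(x,y)\leq m$, then $x$ and $y$ are joined by at most $m$ edges with colors at most $m$. As $d$ is bounded on each color class, $d$ is bounded on $\{\rho\leq m\}$. Finally, a path starting at $x$ is determined by its sequence of colors, and there are $2^m$ sequences of positive integers with sum at most $m$, counting the empty one.
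\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
The first equality is Proposition~\ref{prop:CP}. An operator of finite propagation has finite $d_h$-propagation for each coarse $h$, so $\cstu(X)\subseteq\AP(X)$ by Lemma~\ref{lem:series}(2).

Now let $a$ be analytic for $\sigma_h$ for all coarse $h$, and take $\rho$ from Lemma~\ref{lem:growth}. Functions that are $1$-Lipschitz for $\rho$ are coarse for $d$. Proposition~\ref{prop:decay}(2), applied to $(X,\rho)$, therefore gives $C$ with $|a_{xy}|\leq C4^{-\rho(x,y)}$. For $R\in\N$, consider the matrix that keeps only the entries of $a$ with $\rho(x,y)>R$. Its absolute row and column sums are at most
\[
C\sum_{m>R}2^m4^{-m}=C2^{-R}.
\]
By the Schur test, it defines an operator of norm at most $C2^{-R}$. Subtracting this operator from $a$ leaves one of finite propagation, so $a\in\cstu(X)$.
\end{proof}

\section{Separating the rates of decay on expanders}

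This section proves Theorem~\ref{thmD} by constructing projections with a prescribed rate of decay. We need the following weak form of \cite[Proposition 6.3]{LZZ}. Its short proof is in Appendix~\ref{app}.

\begin{lemma}\label{lem:random}
For all integers $1\leq k\leq N$, there is a projection $p$ of rank $k$ on $\C^N$ such that
\[
\|\chi_Ap\|^2\leq32\Big(\frac kN+\sqrt{\frac{|A|}N}\,\Big)\quad\text{for all }A\subseteq\{1,\dots,N\}.
\]
\end{lemma}

The columns of a projection of rank $k$ on $\C^N$ have mean square norm $k/N$. The next lemma says that if the projection is small enough on balls, then any operator close to it has tails of order at least $\sqrt{k/N}$.

\begin{lemma}\label{lem:trace}
Let $Y$ be a metric space with $N$ points and let $p$ be a projection of rank $k\geq1$ on $\ell_2(Y)$. Suppose that $R,\lambda\geq0$ and $\|\chi_{B(x,R)}p\|\leq\lambda$ for all $x\in Y$. If $b\in\cB(\ell_2(Y))$ and $\eta=\|p-b\|$, then
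\[
1\leq\eta+\lambda^2+\big(\lambda\eta+\eps_b(R)\big)\sqrt{N/k}.
\]
\end{lemma}

\begin{proof}
Put $v_x=p\delta_x$ and $q_x=\chi_{B(x,R)}$. Since $v_x=pv_x$ and $\|b\delta_x-v_x\|\leq\eta$, we have
\[
\|q_xv_x\|\leq\lambda\|v_x\|\quad\text{and}\quad\|q_xb\delta_x\|\leq\lambda\|v_x\|+\eta.
\]
Also $\|(1-q_x)b\delta_x\|\leq\eps_b(R)$. Splitting the inner product over the ball and its complement gives
\[
|\langle b\delta_x,v_x\rangle|\leq\lambda^2\|v_x\|^2+\big(\lambda\eta+\eps_b(R)\big)\|v_x\|.
\]
Now $\sum_x\|v_x\|^2=k$, so $\sum_x\|v_x\|\leq\sqrt{Nk}$. Moreover, $|k-\Tr(pb)|=|\Tr(p(p-b))|\leq\eta k$. Hence
\[
(1-\eta)k\leq|\Tr(pb)|=\Big|\sum_x\langle b\delta_x,v_x\rangle\Big|\leq\lambda^2k+\big(\lambda\eta+\eps_b(R)\big)\sqrt{Nk}.
\]
Divide by $k$.
\end{proof}

\begin{proposition}\label{prop:rate}
Let $X=\bigsqcup_nX_n$ be a coarse disjoint union of expander graphs, and let $c>0$ satisfy \eqref{eq:far} and \eqref{eq:ball}. Let $\varphi\colon[0,\infty)\to(0,1]$ decrease to $0$ and satisfy $\varphi(s)\geq e^{-s/8}$. Then there are projections $p_n$ on $\ell_2(X_n)$, with ranks tending to infinity, such that:
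\begin{enumerate}
\item every contraction $a\in\prod_np_n\cB(\ell_2(X_n))p_n$ satisfies $\eps_a(r)\leq10\,\varphi(cr)$ for all $r\geq0$;
\item the projection $p=\bigoplus_np_n$ satisfies $\|p-b\|\geq1/9$ for every $b\in\cB(\ell_2(X))$ with $\eps_b(cs)=o(\varphi(s))$ as $s\to\infty$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $N_n=|X_n|$ and $s_n=\log N_n$. Let $p_n$ be the projection of rank $k_n=\lceil N_n\varphi(s_n)^2\rceil$ given by Lemma~\ref{lem:random}, and put $t_n=k_n/N_n$. Then
\[
N_n^{-1/4}\leq\varphi(s_n)^2\leq t_n\leq2\varphi(s_n)^2.
\]
In particular, $k_n\to\infty$ and $t_n\to0$.

(1) As $a$ is block diagonal, it is enough to bound $\|\chi_Aa\chi_B\|$ for nonempty $A,B\subseteq X_n$ with $d(A,B)\geq r$. Taking adjoints if necessary, assume $|A|\leq|B|$. By \eqref{eq:far}, $1/N_n\leq|A|/N_n\leq e^{-cr}$. Thus $s_n\geq cr$, and
\[
\|\chi_Aa\chi_B\|^2\leq\|\chi_Ap_n\|^2\leq32\big(2\varphi(cr)^2+e^{-cr/2}\big)\leq96\,\varphi(cr)^2.
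\]

(2) If $A$ is a ball of radius $cs_n$ in $X_n$, then \eqref{eq:ball} gives
\[
\|\chi_Ap_n\|^2\leq32\big(t_n+N_n^{-1/4}\big)\leq64\,t_n.
\]
Apply Lemma~\ref{lem:trace} to $p_n$ and the compression of $b$ to $\ell_2(X_n)$, with $R=cs_n$ and $\lambda=8\sqrt{t_n}$. Compression increases neither norms nor quasi-locality moduli, so
\[
1\leq9\|p-b\|+64\,t_n+\frac{\eps_b(cs_n)}{\varphi(s_n)}.
\]
The last two terms tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmD}]
The non-strict inclusions are clear from the definitions.

Apply Proposition~\ref{prop:rate} with $\varphi(s)=e^{-s/8}$. By (1), $\QL_{\exp}(X)$ contains $\prod_np_n\cB(\ell_2(X_n))p_n$. This is a product of matrix algebras of unbounded size, so it contains a copy of $\prod_n\mathrm M_n$. By (2), its unit $p$ does not belong to $\cstu(X)$.

Next take $\varphi(s)=(1+s/(8\alpha))^{-\alpha}$, which is at least $e^{-s/8}$. The resulting projection lies in $\QL_\alpha(X)$ by (1), and lies in no $\QL_\beta(X)$ with $\beta>\alpha$ by (2). So $\QL_\beta(X)\subsetneq\QL_\alpha(X)$ whenever $0<\alpha<\beta$. The two remaining inclusions are strict because
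\[
\QL_{\exp}(X)\subseteq\QL_{2\beta}(X)\subsetneq\QL_\beta(X)
\]
and $\QL_\alpha(X)\subsetneq\QL_{\alpha/2}(X)\subseteq\cstql(X)$.
\end{proof}

\section{An intermediate algebra through analyticity on a strip}

It remains to identify $\APs(X)$ for coarse disjoint unions of graphs.

\begin{proof}[Proof of Theorem~\ref{thmE}]
The inclusion $\APs(X)\subseteq\QL_{\exp}(X)$ follows from Proposition~\ref{prop:decay}(1). Suppose that $X=\bigsqcup_nX_n$ is a coarse disjoint union of finite connected graphs and that $\eps_a$ decays exponentially. We show that $a\in\APs(X)$.

Fix $m$ and partition $X$ into the blocks
\[
X_1\cup\dots\cup X_m,\quad X_{m+1},\quad X_{m+2},\quad\dots
\]
The infimum $r_m$ of the distances between distinct blocks tends to infinity with $m$. Let $b=\sum_Y\chi_Ya\chi_Y$, where $Y$ runs over the blocks. Form a random set $S$ by including each block independently with probability $1/2$, and let $u=\chi_S-\chi_{X\setminus S}$. Comparing entries shows that $b$ is the expectation of $uau$, in the weak sense. Since
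\[
\|uau-a\|=2\|\chi_Sa\chi_{X\setminus S}+\chi_{X\setminus S}a\chi_S\|\leq2\eps_a(r_m),
\]
we get $\|a-b\|\leq2\eps_a(r_m)$. As $m$ is arbitrary, it suffices to show that $b$ is analytic on a strip for $\sigma_h$ whenever $h$ is coarse.

Such an $h$ is $\omega_h(1)$-Lipschitz on each $X_n$, and it is Lipschitz on the finite first block. Rescaling $h$ only rescales the strip, so assume that $h$ is $1$-Lipschitz on every block. Let $g=\lfloor h\rfloor$. If $x,y$ lie in the same block and $g(x)-g(y)=k$, then $d(x,y)\geq|k|-1$. Applying \eqref{eq:diag} in each block gives
\[
\|D_k(b)\|\leq\eps_a(|k|-1)\qquad\text{for }k\neq0.
\]
So Lemma~\ref{lem:series}(1) applies to $b$ for small $\delta>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmC}]
Theorem~\ref{thmE} gives $\APs(X)=\QL_{\exp}(X)$, and Theorem~\ref{thmD} places this algebra strictly between $\cstu(X)$ and $\cstql(X)$.
\end{proof}

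\appendix

\section{A random subspace}\label{app}

We use the standard union bound over a net.

\begin{proof}[Proof of Lemma~\ref{lem:random}]
Let $G$ be a standard Gaussian vector in $\R^N$. Then $\theta=G/\|G\|$ is uniform on the unit sphere and independent of $\|G\|$, and $\mathbb E\|G\|^2=N$. If $|A|=m\geq1$, Jensen's inequality in the variable $\|G\|^2$ gives
\[
\mathbb E\exp\big(N\|\chi_A\theta\|^2/4\big)\leq\mathbb E\exp\big(\|\chi_AG\|^2/4\big)=2^{m/2}.
\]
By Markov's inequality,
\begin{equation}\label{eq:tail}
\mathbb P\Big(\|\chi_A\theta\|^2>8\big(k/N+\sqrt{m/N}\big)\Big)\leq2^{m/2}e^{-2k-2\sqrt{mN}}.
\end{equation}
Since $\log u\leq2\sqrt u-2$, the number of sets $A$ of size $m$ is at most $(eN/m)^m\leq e^{2\sqrt{mN}-m}$.

Let $T$ be a maximal $1/2$-separated subset of the unit sphere of $\R^k\subseteq\R^N$. Comparing volumes gives $|T|\leq5^k$. By maximality, every linear map $V$ on $\R^k$ satisfies $\|V\|\leq2\max_{\xi\in T}\|V\xi\|$. Let $U$ be a Haar distributed orthogonal $N\times N$ matrix, so that $U\xi$ is distributed like $\theta$ for each $\xi\in T$. Summing \eqref{eq:tail} over all $\xi\in T$ and all nonempty $A$ gives at most
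\[
\Big(\frac5{e^2}\Big)^k\sum_{m\geq1}\Big(\frac{\sqrt2}e\Big)^m<0.7\cdot1.1<1.
\]
So some $U$ satisfies $\|\chi_AU\xi\|^2\leq8(k/N+\sqrt{|A|/N})$ for all $A$ and all $\xi\in T$. For this $U$,
\[
\|\chi_AU|_{\R^k}\|^2\leq32\big(k/N+\sqrt{|A|/N}\big)\quad\text{for all }A.
\]
A real matrix has the same norm over $\R$ and over $\C$, so the projection onto $U\C^k$ is as required.
\end{proof}

\begin{AIusage}
This note was written by an AI model. Its proofs have not been checked in a proof assistant.
\end{AIusage}

\end{document}
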